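\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\VR}{V_{\R}}
\newcommand{\VC}{V_{\CC}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\mm}{\mathfrak m}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Baker--Akhiezer functions without residues]{Orthogonality and the
Cherednik--Macdonald--Mehta integral for Baker--Akhiezer functions without residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
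We give short proofs of the two main theorems of Chalykh and Etingof on the
Baker--Akhiezer (BA) functions of Macdonald theory: the orthogonality relations and the
Cherednik--Macdonald--Mehta integral. The known proofs move the integration cycle across
the poles of the weight function and compare asymptotics in all Weyl chambers. We keep the
cycle fixed. Orthogonality becomes a statement about constant terms. The Gaussian integral
is determined, by a degree count, from the one term of the integrand in which the weight
function cancels.
\end{abstract}

\maketitle

\section{Introduction}

The polynomials of Macdonald \cite{M} and Koornwinder \cite{Ko} are eigenfunctions of
difference operators that depend on a root system and on parameters $q,t$. For $t=q^{-m}$
with integral $m$, these operators also have a family of elementary eigenfunctions
$\psi(\lambda,x)$ with a continuous spectral parameter $\lambda$. They are called
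Baker--Akhiezer (BA) functions. Chalykh \cite{C02} constructed them for general root
systems and proved their duality in $\lambda$ and $x$; see \cite{CV} for the origin of the
notion and \cite{ES} for type $A$.

Chalykh and Etingof \cite{CE} proved two main results about $\psi$: the orthogonality
relations \cite[Theorem 4.1]{CE} and a Gaussian integral identity
\cite[Theorem 5.1]{CE}. From these they deduced the norm formula and Cherednik's identities
\cite{Ch} for Macdonald polynomials. In type $A$, both results had been obtained by Etingof
and Varchenko \cite{EV} using quantum groups.

In both results the integration cycle is shifted into a Weyl chamber, past the poles of the
weight function. The main step in \cite{CE} is to show that the integral is the same for
all chambers. This is done by slicing the cycle into lines, pushing them through the poles
and cancelling the residues. The integrals are then found from their expansions in the
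various chambers. Feigin, Halln\"as and Veselov \cite{FHV} follow the same plan in the
rational case. We know of no other proof for general root systems. Our purpose is to show
that the main step can be dropped altogether.

Our first proof concerns orthogonality (Theorem \ref{ort}). On the shifted cycle the weight
function is a convergent power series, so the integral is a constant term. Constant terms
are invariant under translations, regardless of where the poles are. The Macdonald operator
is therefore symmetric, and the usual argument for eigenfunctions applies.

Our second proof concerns the Gaussian integral (Theorem \ref{cmm}), and it contains the
main new idea. The weight function is $1/(\Delta(x)\Delta(-x))$ for an explicit product
$\Delta$. The highest and the lowest coefficients of $\psi$ with respect to $\lambda$ are
exactly $\Delta(x)$ and $\Delta(-x)$. So one term of the integrand has no denominator, and
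it is integrated at once. We show that this term determines the whole integral
(Proposition \ref{van}). If it did not, some nonzero Laurent polynomial would be divisible
by $\Delta$ while having a smaller range of degrees than $\Delta$.

The paper is organized as follows. Section \ref{snot} fixes notation. Section \ref{sba}
states the existence and duality theorem for $\psi$. It is the background of \cite{CE} as
well, and it is the only result about $\psi$ that our proofs use. Sections \ref{sort} and
\ref{scmm} contain the two proofs, neither of which relies on the other.

Several ingredients are borrowed. The shifted cycle comes from \cite{EV}. Deriving
orthogonality from the symmetry of a difference operator is Macdonald's argument \cite{M};
in \cite{CE} it serves as motivation only. For Macdonald operators acting on formal series
see \cite{LS}, and for a related Gaussian identity for such series in type $A$ see
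\cite[Section 4]{LNS}. Termwise integration and the quasi-invariance of the Gaussian are
used as in \cite[Section 5]{CE}. A term with no denominator also appears in \cite{FHV},
where it supplies the leading asymptotics. Finally, the divisibility of the leading
coefficient of a quasi-invariant function is a standard device in this theory, cf.\
\cite{CV,C02}.

\section{Notations}\label{snot}

\subsection{Root data}
Let $R$ be a reduced irreducible root system spanning a Euclidean space $\VR$, with Weyl
group $W$, positive roots $R_+$, weight lattice $P$ and coroot lattice $Q^\vee$. As in
\cite{CE}, $P_+$ is the set of weights in the real cone spanned by $R_+$. We extend the
scalar product bilinearly to $\VC=\VR\oplus i\VR$ and put $|x|^2=\ip xx$. Fix $0<q<1$ and
let $\kappa=2\pi i/\log q$. The functions $q^{\ip\gamma x}$, $\gamma\in P$, span the ring
$\CC[P]$ of Laurent polynomials on the torus $\VC/\kappa Q^\vee$.

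The theory has three cases. To treat them together, we encode the data $(R,m)$ by a finite
set $\cA$ of triples $(\beta,s,\epsilon)$, where $\beta\in P_+$, $s>0$ and
$\epsilon=\pm1$. Each case comes with dual data $(R',m')$. Primes, as in $P'$ or
$\Delta'$, mark the objects attached to the dual data.

\subsubsection{Cases {\bf a}, {\bf b}}
Choose $W$-invariant multiplicities $m_\alpha\in\Z_{\ge0}$. Put $\alpha'=\alpha^\vee$ in
case {\bf a} and $\alpha'=\alpha$ in case {\bf b}. Then $\cA$ consists of the triples
\[
\bigl(\alpha,\ \tfrac j2\ip\alpha{\alpha'},\ 1\bigr),\qquad
\alpha\in R_+,\quad j=1,\dots,m_\alpha .
\]
The dual system is $R'=\{\alpha'\}$, with the same multiplicities. Thus {\bf b} is the
self-dual case, as in \cite[Section 5]{CE}.

\subsubsection{Case {\bf c}}
Here $R=R'=C_n$, with roots $\pm2e_i$, $\pm e_i\pm e_k$, and there are five parameters.
Each of the pairs $(m_1,m_2)$, $(m_3,m_4)$ has one entry in $\Z$ and one in $\frac12+\Z$,
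and $m_5=m_5'\in\Z_{\ge0}$. For $i\le4$ put $u_i=m_i+\frac12$ and $u'_i=m'_i+\frac12$.
The dual parameters are defined by
\[
u'_1\pm u'_2=\begin{cases}u_1+u_2,\\ u_3+u_4,\end{cases}\qquad
u'_3\pm u'_4=\begin{cases}u_1-u_2,\\ u_3-u_4,\end{cases}
\]
and all $u_i,u'_i$ are required to be nonnegative. The set $\cA$ consists of the triples
\begin{align*}
&(e_i\pm e_k,\,j,\,1), && i<k,\quad j=1,\dots,m_5,\\
&(e_i,\,s,\,1), && s>0,\quad s\in\{m_1,m_2\}-\Z_{\ge0},\\
&(e_i,\,s,\,-1), && s>0,\quad s\in\{m_3,m_4\}-\Z_{\ge0}.
\end{align*}

\subsection{Weight function}
With sums and products taken over $(\beta,s,\epsilon)\in\cA$, put
\begin{gather*}
\Delta(x)=\prod\bigl(q^{(\ip\beta x-s)/2}-\epsilon\,q^{(s-\ip\beta x)/2}\bigr),\\
\rho=\tfrac12\sum\beta,\qquad
\cN=\sum\bigl[-\tfrac12\beta,\tfrac12\beta\bigr],\qquad C=\prod q^{s}.
\end{gather*}
Here the polytope $\cN$ is a Minkowski sum of segments. Let $M$ be the number of triples
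with $\epsilon=1$. In cases {\bf a} and {\bf b} this is $\sum_{\alpha\in R_+}m_\alpha$.
Up to a constant, the Macdonald weight function for $t=q^{-m}$ is $1/\Omega$, where
$\Omega(x)=\Delta(x)\Delta(-x)$. The function $\Omega$ is $W$-invariant, and
\begin{equation}\label{omega}
\Omega(x)=(-1)^Mq^{2\ip\rho x}\prod\bigl(1-\epsilon\,q^{s-\ip\beta x}\bigr)
\bigl(1-\epsilon\,q^{-s-\ip\beta x}\bigr).
\end{equation}

\subsection{Height}
Fix a linear form $h$ on $\VR$ that is positive on $R_+$ and injective on $P$. The words
\emph{height}, \emph{highest} and \emph{lowest} refer to $h$. Every nonempty subset of
$\rho-P_+$ has a highest element. The unique highest point of $\cN$ is $\rho$, the unique
lowest one is $-\rho$, and $\cN\cap(\rho+P)\subset\rho-P_+$. The highest and the lowest
terms of $\Delta$ are
\begin{equation}\label{ends}
C^{-1/2}q^{\ip\rho x}\qquad\text{and}\qquad(-1)^MC^{1/2}q^{-\ip\rho x}.
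\end{equation}

\section{Baker--Akhiezer function}\label{sba}

A function $f$ on $\VC$ is {\bf quasi-invariant} if for every $(\beta,s,\epsilon)\in\cA$
\begin{equation}\label{quasi}
f(y+v)=f(y-v)\quad\text{whenever}\ \ q^{\ip\beta y}=\epsilon,
\qquad\text{where}\ \ v=s\beta/|\beta|^2 .
\end{equation}
In case {\bf b} we have $\beta=\alpha\in R_+$, $\epsilon=1$ and $v=\frac12j\alpha$ with
$1\le j\le m_\alpha$.

\begin{definition}
A {\bf normalized BA function} is a function
\[
\psi(\lambda,x)=q^{\ip\lambda x}\sum_{\nu\in\cN\cap(\rho+P)}\psi_\nu(\lambda)\,q^{\ip\nu x}
\]
that is meromorphic in $\lambda$, quasi-invariant in $x$, and has
$\psi_\rho(\lambda)=\Delta'(\lambda)$.
\end{definition}

Let $\pi$ be the dominant short root of $R'$ in cases {\bf a}, {\bf b} (if there is only
one root length, all roots count as short), and let $\pi=e_1$ in case {\bf c}. The orbit
$W\pi$ spans $\VR$, it is stable under $\tau\mapsto-\tau$, and $\pi$ is its unique highest
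element. Put $\mm(\lambda)=\sum_{\tau\in W\pi}q^{\ip\tau\lambda}$ and
$(T^\tau f)(x)=f(x+\tau)$.

\begin{theorem}[Chalykh]\label{ba}
There is exactly one normalized BA function. It has the following properties.

\noindent {\rm (i)} $\psi_{w\rho}(\lambda)=\Delta'(w^{-1}\lambda)$ for $w\in W$. In
particular, $\psi_{\pm\rho}(\lambda)=\Delta'(\pm\lambda)$.

\noindent {\rm (ii)} Each $\psi_\nu(\lambda)$ is a linear combination of
$q^{\ip{\nu'}\lambda}$ with $\nu'\in\cN'\cap(\rho'+P')$, and
$\psi(\lambda,x)=\psi'(x,\lambda)$.

\noindent {\rm (iii)} $D\psi=\mm(\lambda)\psi$, where $D$ is the Macdonald (or Koornwinder)
operator in $x$. This operator has the form
\[
D=a_0(x)+\sum_{\tau\in W\pi}a_\tau(x)T^\tau,\qquad a_{w\tau}(x)=a_\tau(w^{-1}x),
\]
with coefficients in the field of fractions of $\CC[P]$.
\end{theorem}

See \cite[Propositions 3.1, 4.4 and Theorems 3.7, 4.7]{C02} for case {\bf a} and
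\cite[Section 6]{C02} for case {\bf c}. The same arguments cover case {\bf b}, as recorded
in the review of \cite{C02} in \cite[Section 3]{CE}. No integrals are involved in this
theorem.

By (ii), and by (i) for the dual data, we can write
\begin{equation}\label{dual}
\psi(\lambda,x)=q^{\ip\lambda x}\sum_{\nu\in\cN'\cap(\rho'+P')}\psi'_\nu(x)\,
q^{\ip\nu\lambda},\qquad \psi'_{\pm\rho'}(x)=\Delta(\pm x).
\end{equation}
We also have
\begin{equation}\label{sym}
\psi(w\lambda,wx)=\psi(-\lambda,-x)=\psi(\lambda,x),\qquad w\in W,
\end{equation}
because (i) shows that all three are normalized BA functions.

\section{Orthogonality relations}\label{sort}

We call $\xi\in\VR$ {\bf big} if
\begin{equation}\label{big}
|\ip\beta\xi|>s\qquad\text{for all}\ (\beta,s,\epsilon)\in\cA .
\end{equation}
Put $C_\xi=\xi+i\VR$. In this section $dx$ is the invariant measure of total mass $1$ on
$C_\xi/\kappa Q^\vee$.

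\begin{theorem}[{\cite[Theorem 4.1]{CE}}]\label{ort}
In each of the cases {\bf a}, {\bf b}, {\bf c}, let $\xi$ be big and let
$\lambda,\mu\in\VC$ satisfy $\lambda-\mu\in P$. Then
\begin{equation}\label{ortrel}
\int_{C_\xi/\kappa Q^\vee}\frac{\psi(\lambda,x)\psi(\mu,-x)}{\Delta(x)\Delta(-x)}\,dx
=\delta_{\lambda,\mu}\,(-1)^M\Delta'(\lambda)\Delta'(-\lambda).
\end{equation}
\end{theorem}

\begin{remark}
In case {\bf b}, \eqref{big} is the hypothesis $|\ip{\alpha^\vee}\xi|>m_\alpha$ of
\cite{CE}, except that roots of multiplicity zero impose no condition. In cases {\bf a} and
{\bf c} it is the same inequality for $(R',m')$. It says that the poles attached to each
root lie on one side of the cycle, which is how the hypothesis is explained and used in
\cite[Section 4.1]{CE}. (In these two cases the inequality for $(R,m)$ can allow a pole on
the cycle.) Similarly, $(-1)^M$ is the leading sign in \eqref{omega}, as in the proof in
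\cite{CE}. In case {\bf c} the formula $M=\sum m_\alpha$ given there has to be replaced by
ours, since that sum need not be an integer.
\end{remark}

Let $K$ be the ring of formal series $f=\sum_{\gamma\in P}f_\gamma q^{\ip\gamma x}$ with
only finitely many terms above any given height, and put $\CT[f]=f_0$. This ring is a
field: to invert a nonzero series, factor out its highest term and use the geometric
series. So $K$ contains $1/\Omega$ and the coefficients of $D$. The shift $T^\tau$ acts on
$K$ as the automorphism $f_\gamma\mapsto q^{\ip\gamma\tau}f_\gamma$. In particular,
\begin{equation}\label{shift}
\CT[T^\tau f]=\CT[f].
\end{equation}

\begin{prop}\label{adj}
Let $u\in\VC$, $f\in q^{\ip ux}\CC[P]$ and $g\in q^{-\ip ux}\CC[P]$. Then
\[
\CT\bigl[(Df)\,g/\Omega\bigr]=\CT\bigl[f\,(Dg)/\Omega\bigr].
\]
\end{prop}

\begin{proof}
Substitute \eqref{dual} into $D\psi=\mm(\lambda)\psi$. Comparing the highest and the lowest
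terms in $\lambda$ gives $a_{\pm\pi}(x)=\Delta(\pm x)/\Delta(\pi\pm x)$. Hence
\[
\frac{a_\pi(x)}{\Omega(x)}=\frac1{\Delta(x+\pi)\Delta(-x)}
=\frac{a_{-\pi}(x+\pi)}{\Omega(x+\pi)} .
\]
By $W$-invariance, $a_\tau/\Omega=T^\tau(a_{-\tau}/\Omega)$ for all $\tau\in W\pi$.
Therefore
\[
a_\tau\,(T^\tau f)\,g/\Omega=T^\tau\bigl(f\,a_{-\tau}\,(T^{-\tau}g)/\Omega\bigr).
\]
Now apply \eqref{shift} and sum over $\tau\in W\pi=-W\pi$.
\end{proof}

\subsection{Proof of Theorem \ref{ort}}
By \eqref{sym}, neither side of \eqref{ortrel} changes when an element of $W$ is applied to
$\xi,\lambda,\mu$ simultaneously. So we may assume that $\ip\beta\xi<-s$ for all triples in
$\cA$. Then $|q^{\pm s-\ip\beta x}|<1$ on $C_\xi$, and inverting the factors of
\eqref{omega} gives
\begin{equation}\label{series}
\frac1{\Omega(x)}=q^{-2\ip\rho x}\sum_{\gamma\in-P_+}\omega_\gamma\,q^{\ip\gamma x},
\qquad\omega_0=(-1)^M .
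\end{equation}
This is the expansion of $1/\Omega$ in $K$, and it converges absolutely and uniformly on
$C_\xi$. Write $\mu=\lambda+\eta$ with $\eta\in P$. Since $\psi(\mu,-x)=\psi(-\mu,x)$,
termwise integration shows that the integral in \eqref{ortrel} equals
\[
J_\eta(\lambda)=\CT\bigl[\psi(\lambda,x)\,\psi(-\lambda-\eta,x)/\Omega(x)\bigr].
\]
This is a finite linear combination of the products
$\psi_\nu(\lambda)\psi_{\sigma}(-\lambda-\eta)$, so it is entire in $\lambda$.

If $\eta=0$, the constant term comes only from the highest terms of the three factors.
Thus $J_0(\lambda)=(-1)^M\Delta'(\lambda)\Delta'(-\lambda)$.

Let $\eta\ne0$. Since $\mm$ is even, Proposition \ref{adj} and Theorem \ref{ba}(iii) give
\[
\bigl(\mm(\lambda+\eta)-\mm(\lambda)\bigr)J_\eta(\lambda)=0\qquad\text{for all}\ \lambda.
\]
The first factor is $\sum_{\tau\in W\pi}(q^{\ip\tau\eta}-1)q^{\ip\tau\lambda}$. It is not
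identically zero, because $W\pi$ spans $\VR$. Hence $J_\eta\equiv0$. \hfill$\Box$

\section{Cherednik--Macdonald--Mehta integral}\label{scmm}

As in \cite[Section 5]{CE}, we now consider case {\bf b}. All primes can be dropped, and
$\psi(\lambda,x)=\psi(x,\lambda)$. We scale the invariant measure $dx$ on $C_\xi$ so that
$q^{-|x|^2/2}$ has integral $1$. Then
\begin{equation}\label{gauss}
\int_{C_\xi}q^{\ip ux}q^{-|x|^2/2}\,dx=q^{|u|^2/2}\qquad\text{for all}\ u\in\VC .
\end{equation}

\begin{theorem}[{\cite[Theorem 5.1]{CE}}]\label{cmm}
Let $\xi$ be big and $\lambda,\mu\in\VC$. Then
\begin{equation}\label{cmmint}
\int_{C_\xi}\frac{\psi(\lambda,x)\psi(\mu,x)}{\Delta(x)\Delta(-x)}\,q^{-|x|^2/2}\,dx
=(-1)^MC^{-1/2}q^{(|\lambda|^2+|\mu|^2)/2}\,\psi(\lambda,\mu).
\end{equation}
\end{theorem}

Call a function $E(\lambda,\mu)$ {\bf admissible} if it is symmetric in $\lambda$ and
$\mu$, quasi-invariant in $\mu$, and given by a series
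\begin{equation}\label{adm}
E(\lambda,\mu)=q^{\ip\lambda\mu}\sum_{\substack{a,b\,\in\,\rho-P_+\\ a-b\,\in\,2\cN}}
e_{ab}\,q^{\ip a\lambda+\ip b\mu}
\end{equation}
that converges absolutely on $\VC\times\VC$. The $e_{ab}$ are Fourier coefficients, so they
are determined by $E$; in particular, $e_{ab}=e_{ba}$. We call the terms with $a-b=2\rho$
{\bf extreme}.

\begin{prop}\label{van}
An admissible function whose extreme terms vanish is zero.
\end{prop}

\begin{proof}
Suppose that $E\ne0$. Put $e_c(\mu)=\sum_be_{cb}\,q^{\ip b\mu}$; this sum is finite, since
$c-b\in2\cN$. Let $a$ be the highest of the indices $c$ with $e_c\ne0$.

First we bound the exponents of $e_a$. Let $e_{ab}\ne0$. Then $e_{ba}\ne0$, so
$h(b)\le h(a)$. Also, $a-b$ is a point of $2\cN$ other than $2\rho$. Thus
\begin{equation}\label{narrow}
h(a)-h(2\rho)<h(b)\le h(a).
\end{equation}

Next we show that $\Delta$ divides $e_a$. Every zero of $\Delta$ has the form $y+v$, where
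$q^{\ip\alpha y}=1$ and $v=\frac12j\alpha$ for some $\alpha\in R_+$ and
$1\le j\le m_\alpha$. Dividing the identity $E(\lambda,y+v)=E(\lambda,y-v)$ by
$q^{\ip\lambda{y+v}}$, we get
\[
\sum_ce_c(y+v)\,q^{\ip c\lambda}=\sum_ce_c(y-v)\,q^{\ip{c-j\alpha}\lambda}.
\]
Hence $e_a(y+v)=e_{a+j\alpha}(y-v)$, which is zero by the choice of $a$. So $e_a$ vanishes
wherever $\Delta$ does. Both functions lie in $q^{\ip\rho\mu}\CC[P]$, and the factors of
$\Delta$ vanish to first order on distinct hyperplanes. Therefore $e_a/\Delta$ is a nonzero
element of $\CC[P]$.

Highest exponents add under multiplication, and so do lowest ones. By \eqref{ends}, the
heights of the highest and the lowest exponents of $e_a$ must then differ by at least
$h(2\rho)$. This contradicts \eqref{narrow}.
\end{proof}

\subsection{Proof of Theorem \ref{cmm}}
Using \eqref{sym} as before, we may assume that the series \eqref{series} converges
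absolutely and uniformly on $C_\xi$. Let $G(\lambda,\mu)$ be the integral in
\eqref{cmmint} multiplied by $q^{-(|\lambda|^2+|\mu|^2)/2}$. We check that $G$ is
admissible, and then compare its extreme terms with those of $\psi$.

Clearly $G$ is symmetric. It is quasi-invariant in $\mu$, because both $\psi(\mu,x)$ and
$q^{-|\mu|^2/2}$ are. (For the Gaussian, the ratio of the values at $y\mp\frac12j\alpha$ is
$q^{j\ip\alpha y}=1$.) For $\nu,\sigma\in\cN\cap(\rho+P)$, the series \eqref{series} gives
\[
\frac{\psi_\nu(x)\psi_\sigma(x)}{\Omega(x)}
=\sum_{\gamma\in-P_+}f^{\nu\sigma}_\gamma q^{\ip\gamma x}\quad\text{on}\ C_\xi,
\qquad\sum_\gamma|f_\gamma^{\nu\sigma}|\,q^{\ip\gamma\xi}<\infty .
\]
Expand both factors $\psi$ in the integrand by \eqref{dual} and integrate termwise using
\eqref{gauss}. The result is
\begin{equation}\label{G}
G(\lambda,\mu)=q^{\ip\lambda\mu}\sum_{\nu,\sigma}\ \sum_{\gamma\in-P_+}
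f^{\nu\sigma}_\gamma\,q^{|\gamma|^2/2}\,q^{\ip{\nu+\gamma}\lambda+\ip{\sigma+\gamma}\mu}.
\end{equation}
This converges absolutely, since $q^{|\gamma|^2/2+\ip\gamma{\lambda+\mu-\xi}}$ is bounded
in $\gamma$. The exponents $a=\nu+\gamma$ and $b=\sigma+\gamma$ lie in $\rho-P_+$, and
$a-b=\nu-\sigma\in2\cN$. So $G$ is admissible.

An extreme term of \eqref{G} has $\nu-\sigma=2\rho$, which forces $\nu=\rho$ and
$\sigma=-\rho$. But $\psi_\rho\psi_{-\rho}=\Omega$, so
$f_\gamma^{\rho,-\rho}=\delta_{\gamma,0}$. Thus $G$ has just one extreme term, at
$(a,b)=(\rho,-\rho)$, with coefficient $1$.

By Theorem \ref{ba}(ii), $\psi(\lambda,\mu)$ is admissible too, with $a,b\in\cN$. Its only
extreme term is therefore also at $(\rho,-\rho)$. Its coefficient is the lowest coefficient
of $\psi_\rho=\Delta$, which is $(-1)^MC^{1/2}$ by \eqref{ends}.

It follows that $G-(-1)^MC^{-1/2}\psi$ is admissible and has no extreme terms. By
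Proposition \ref{van} it is zero, and this is \eqref{cmmint}. \hfill$\Box$

\begin{example}
The cancellation forced by Proposition \ref{van} can be seen directly for $R=\{\pm2\}$ and
$m=1$. Here $M=1$, $C=q^2$, $\Delta(x)=q^{x-1}-q^{1-x}$ and, with $u=\lambda+\mu$,
\[
q^{-\lambda\mu}\psi(\lambda,\mu)=q^{-1}(q^u+q^{-u})-q\,(q^{\lambda-\mu}+q^{\mu-\lambda}).
\]
Formula \eqref{G} reads
\begin{multline*}
q^{-\lambda\mu}G=q^{\lambda-\mu}+q^{\mu-\lambda}-q^{u-2}-q^{2-u}\\
+(q^2-q^{-2})\sum_{k\ge1}\bigl(q^{2k(k-1)-(2k-1)u}-q^{2k(k+1)-(2k+1)u}\bigr).
\end{multline*}
The sum telescopes to $q^{-u}$, and we get $G=-q^{-1}\psi$.
\end{example}

\begin{remark}
The right-hand sides of \eqref{ortrel} and \eqref{cmmint} do not contain $\xi$. So the
independence of the chamber \cite[Propositions 4.2, 5.2]{CE}, on which the original proofs
rest, is now a corollary. The norm formula and Cherednik's integral identities for
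Macdonald polynomials follow from the two theorems as in \cite[Sections 4.2, 5.2--5.4]{CE}.
We do not treat the summation formulas and the twisted BA functions from the appendix of
\cite{CE}.
\end{remark}

\end{document}
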